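\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand\R{\mathbf{R}}
\newcommand\C{\mathbf{C}}
\renewcommand\P{\mathbf{P}}
\newcommand\E{\mathbf{E}}
\newcommand\Vol{\operatorname{Vol}}
\newcommand\cir{\mathrm{cir}}
\newcommand\CM{\mathcal{M}}
\newcommand\CP{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of the circular law]
{Random doubly stochastic matrices:\\ A short proof of the circular law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a uniform random point of the polytope of $n\times n$ doubly
stochastic matrices. We give a short, self-contained proof of Nguyen's
theorem that $\sqrt n(X-\E X)$ obeys the circular law almost surely.
The proof needs no Littlewood--Offord theory, no asymptotic formula for
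the volume of the polytope and no result on the spectra of i.i.d.\
matrices. It also gives a polynomial rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For an $n\times n$ matrix $A$ with eigenvalues
$\lambda_1,\ldots,\lambda_n$, write
\[
\mu_A:=\frac1n\sum_{i\le n}\delta_{\lambda_i}
\]
for its empirical spectral distribution (ESD). A sequence of random
matrices obeys the circular law if its ESDs converge weakly to
$\mu_\cir$, the uniform probability measure on the unit disk.

The basic example is a matrix of i.i.d.\ centered entries of variance
one, divided by $\sqrt n$. After work of Girko \cite{G}, Bai \cite{B}
and many others, this case was settled by Tao and Vu \cite{TV}; the
history is told in \cite{BC}. Among models with dependent entries,
Bordenave, Caputo and Chafa\"{\i} \cite{BCC} treated Markov matrices
with independent rows, and Adamczak and Chafa\"{\i} \cite{AC} treated
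isotropic log-concave laws that are invariant under sign changes of the
entries.

A random doubly stochastic matrix has neither independent rows nor this
symmetry. Chatterjee, Diaconis and Sly \cite{CDS} found the limiting
distribution of its singular values and conjectured the following
result, which was proved by Nguyen.

\begin{theorem}[Circular law; \cite{Ng}, Theorem 1.5]\label{thm:main}
Let $X$ be uniformly distributed on the set $\CM_n$ of $n\times n$
doubly stochastic matrices. With probability one,
$\mu_{\sqrt n(X-\E X)}$ converges weakly to $\mu_\cir$ as $n\to\infty$.
\end{theorem}

The argument of \cite{Ng} is the only earlier proof that we know of. It
bounds the least singular value by an inverse Littlewood--Offord theorem
and a count of structured vectors. The remaining singular values are
compared with those of a matrix of truncated exponential variables. That
step uses the Canfield--McKay formula \cite{CM} for the volume of
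$\CM_n$, Talagrand's inequality, a short-scale eigenvalue count for
covariance matrices and the theorem of Tao and Vu. A separate norm
estimate gives tightness.

The aim of this note is to prove Theorem~\ref{thm:main} without any of
these tools. Apart from standard calculus, linear algebra and
probability, we use only the Brunn--Minkowski inequality. The proof is
valid for every joint distribution of the matrices of different sizes.

Permuting rows or columns does not change the law of $X$, so $\E X=J_n$,
the matrix with all entries $1/n$. Put $M:=\sqrt n(X-J_n)$. For $z\in\C$
and $t\ge0$, define
\[
U_{n,t}(z):=\frac1{2n}\log\det\bigl((M-zI)(M-zI)^*+t^2I\bigr).
\]
Thus $U_{n,0}(z)=\int\log|w-z|\,d\mu_M(w)$ is the logarithmic potential
of $\mu_M$. The potential of $\mu_\cir$ is
\[
U(z):=\int\log|w-z|\,d\mu_\cir(w)=
\begin{cases}
(|z|^2-1)/2,&|z|<1,\\
\log|z|,&|z|\ge1.
\end{cases}
\]
We will deduce Theorem~\ref{thm:main} from the following estimate.

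\begin{theorem}[Convergence of the potential]\label{thm:potential}
There is an absolute constant $C$ such that, for all $n\ge16$ and all
$z\in\C$ with $|z|\ge1/n$,
\[
\P\bigl(|U_{n,0}(z)-U(z)|>Cn^{-1/4}\log^2n\bigr)\le3n^{-2}.
\]
\end{theorem}

The proof has three ingredients. Throughout, $Y=(y_{ij})$ is an
$n\times n$ matrix of independent exponential variables of mean one.

\begin{itemize}
\item \textit{Comparison} (Section~\ref{sec:properties}). If the
gradient of a function $f$ has small operator norm, then $f(nX)$ is
close to $\log\E e^{f(Y)}$ with very high probability.

\item \textit{Least singular value} (Section~\ref{sec:singular}). Along
a suitable rank-one chord of $\CM_n$, the reciprocal of a resolvent
coefficient is an affine function. The coefficient can therefore be
large only on a tiny part of the chord.

\item \textit{An exact formula} (Section~\ref{sec:determinant}). When
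$f$ is the regularized log-determinant, $e^f$ is a polynomial whose mean
can be computed exactly. This identifies $U_{n,t}(z)$ for $t$ as small
as $n^{-1/4}$.
\end{itemize}
In Section~\ref{sec:proof} we pass to $t=0$ by comparing the two scales
$t$ and $2t$.

Several of the ideas come from earlier work. The plan of combining a
least singular value bound with concentration transferred from $Y$ is
Nguyen's, and the transference itself is due to \cite{CDS}.
Concentration was used in \cite{FRZ,CV} to compare a random determinant
with its second moment. Fyodorov and Khoruzhenko \cite{FK} discussed
recovering eigenvalue distributions from the second moment of the
characteristic polynomial. Han and Song \cite{HS} recently proved
circular laws in this way for independent entries with a doubly
stochastic \emph{variance profile}. Their tail bounds for the
unregularized determinant are of order $e^{-cn}$, too weak to absorb the
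factor $n^{O(n)}$ lost in passing from $Y$ to $X$. This is why we
regularize before taking the mean. Other sources are named where they
are used.

\medskip
\textit{Notation}. We assume $n\ge16$. Constants in $O(\cdot)$ are
absolute unless a subscript shows otherwise. We write $\|\cdot\|$ for
the Euclidean norm of a vector and the operator norm of a matrix, and
$\sigma_1(A)\ge\cdots\ge\sigma_n(A)$ for the singular values of $A$. The
gradient of $f:\R^{n\times n}\to\R$ is regarded as the $n\times n$
matrix $\nabla f=(\partial_{ij}f)$. We will use the elementary bounds
\begin{equation}\label{eq:stirling}
(k/e)^k\le k!\le ek\,(k/e)^k,\qquad k\ge1.
\end{equation}

\section{A concentration property of random doubly stochastic matrices}
\label{sec:properties}

This section is devoted to the following result.

\begin{theorem}[Comparison]\label{thm:comparison}
Let $0<L\le1/2$, and let $f:\R^{n\times n}\to\R$ be a $C^1$ function
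with $\|\nabla f\|\le L$ everywhere. Then
\[
\P\bigl(|f(nX)-\log\E e^{f(Y)}|>18Ln\log n\bigr)\le2n^{-n}.
\]
\end{theorem}

\subsection{Relation to independent exponentials}
Put $N:=(n-1)^2$, and let $\Phi(y):=(y_{ij})_{2\le i,j\le n}\in\R^N$. A
matrix $y$ with given row and column sums is determined by $\Phi(y)$.
Hence $\Phi(nX)$ is uniform on $\Phi(n\CM_n)$, whose volume we denote
by $V_n$.

We need only a rough lower bound on $V_n$; see \cite{Bar} for estimates
of this precision for general transportation polytopes. We obtain it
from the fact that constant row and column sums maximize the volume,
observed in \cite[Lemma~3.1]{CDS} and reproved below. Recall the
Brunn--Minkowski inequality \cite{Gar}: for nonempty compact convex sets
$K,K'\subset\R^N$ and $0\le\theta\le1$,
\[
\Vol(\theta K+(1-\theta)K')^{1/N}\ge
\theta\Vol(K)^{1/N}+(1-\theta)\Vol(K')^{1/N}.
\]

\begin{lemma}\label{lem:volume}
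We have $V_n\ge e^{n^2}n^{-4n}$.
\end{lemma}

\begin{proof}
For $r,c\in(0,\infty)^n$ with the same sum $s$, let $\CP(r,c)$ be the
polytope of nonnegative matrices with row sums $r$ and column sums $c$.
It contains $rc^T/s$. Put $v(r,c):=\Vol(\Phi(\CP(r,c)))$. These
polytopes lie in parallel $N$-dimensional affine spaces, so $v$ is a
fixed multiple of their Euclidean volume. In particular, $v$ is
invariant under permutations of $r$ and of $c$. Since
\[
\theta\CP(r,c)+(1-\theta)\CP(r',c')\subset
\CP\bigl(\theta r+(1-\theta)r',\,\theta c+(1-\theta)c'\bigr),
\]
the function $v^{1/N}$ is concave by the Brunn--Minkowski inequality.
Averaging over all permutations makes every row and column sum equal to
$s/n$, and so
\[
v(r,c)\le(s/n^2)^NV_n.
\]

Now integrate the density of $Y$ in the coordinates
$\Phi(y),r_2,\ldots,r_n,c_2,\ldots,c_n,s$. This change of variables is
triangular with Jacobian one, and each $r_i$ and $c_j$ lies in $[0,s]$.
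As $N+2n-2=n^2-1$,
\[
1\le V_n\int_0^\infty(s/n^2)^Ns^{2n-2}e^{-s}\,ds
=V_n\,n^{-2N}(n^2-1)!\le V_n\,n^{4n-2}e^{1-n^2},
\]
where the last step is \eqref{eq:stirling} with $k=n^2$. The claim
follows because $n^2\ge e$.
\end{proof}

The next lemma is a version of \cite[Lemma~2.1]{CDS} for exponential
moments.

\begin{lemma}\label{lem:transfer}
If $f$ is $C^1$ and $\|\nabla f\|\le1/2$, then
$\E e^{f(nX)}\le(3n^4)^n\,\E e^{f(Y)}$.
\end{lemma}

\begin{proof}
Consider the matrices $y=nx+b$, where $x\in\CM_n$ and $b$ is a
nonnegative matrix supported on the $2n-1$ positions of the first row
and column. The map $(\Phi(nx),b)\mapsto y$ is injective with Jacobian
one. If $|b|$ denotes the sum of the entries of $b$, then
$\sum y_{ij}=n^2+|b|$. Also $f(y)\ge f(nx)-|b|/2$, because
$|\partial_{ij}f|\le1/2$. Restricting the integral defining
$\E e^{f(Y)}$ to these $y$ and using Lemma~\ref{lem:volume}, we get
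\[
\E e^{f(Y)}\ge e^{-n^2}V_n\,\E e^{f(nX)}
\int_{[0,\infty)^{2n-1}}e^{-3|b|/2}\,db
\ge n^{-4n}(2/3)^{2n-1}\,\E e^{f(nX)}.
\]
This suffices, as $(3/2)^2<3$.
\end{proof}

\subsection{Concentration for independent exponentials}
Sharper forms of the following bound are known \cite{BL}. The form we
need follows quickly from the Gaussian rotation argument of Maurey and
Pisier \cite{P}, which we include.

\begin{lemma}\label{lem:laplace}
If $f$ is $C^1$ and $\|\nabla f\|\le1/2$, then
$\E e^{f(Y)-\E f(Y)}\le(3n)^n$.
\end{lemma}

\begin{proof}
Write $y_{ij}=\|g_{ij}\|^2/2$, where the $g_{ij}$ are independent
standard Gaussian vectors in $\R^2$. Then $f(Y)=h(g)$ is a $C^1$
function of $g=(g_{ij})$. Each row of $\nabla f$ has norm at most $1/2$,
so
\begin{equation}\label{eq:gradh}
\|\nabla h(g)\|^2=2\sum_{i,j}y_{ij}\,(\partial_{ij}f(Y))^2
\le\frac12\sum_i\max_jy_{ij}.
\end{equation}

Let $\tilde g$ be an independent copy of $g$, and put
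$g_\theta:=g\sin\theta+\tilde g\cos\theta$. For each $\theta$, the
vector $g_\theta$ and its derivative $g'_\theta$ are independent
standard Gaussians, and
$h(g)-h(\tilde g)=\int_0^{\pi/2}\langle\nabla h(g_\theta),g'_\theta
\rangle\,d\theta$. Apply Jensen's inequality first in $\tilde g$ and
then in $\theta$, and integrate out $g'_\theta$:
\[
\E e^{h(g)-\E h(g)}\le\E e^{h(g)-h(\tilde g)}
\le\frac2\pi\int_0^{\pi/2}
\E e^{\frac\pi2\langle\nabla h(g_\theta),g'_\theta\rangle}\,d\theta
=\E e^{\frac{\pi^2}8\|\nabla h(g)\|^2}.
\]
The rows of $Y$ are independent and $\pi^2/16<2/3$. By
\eqref{eq:gradh}, the right-hand side is therefore at most
\[
\Bigl(\E\max_je^{2y_{1j}/3}\Bigr)^n\le
\bigl(n\,\E e^{2y_{11}/3}\bigr)^n=(3n)^n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Put $\kappa:=1/(2L)\ge1$ and $m:=\E f(Y)$. Lemmas \ref{lem:transfer}
and~\ref{lem:laplace}, applied to $\pm\kappa(f-m)$, give
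\[
\E e^{\pm\kappa(f(nX)-m)}\le(9n^5)^n\le n^{6n}.
\]
By Markov's inequality, $|f(nX)-m|\le7\kappa^{-1}n\log n=14Ln\log n$
with probability at least $1-2n^{-n}$. On the other hand, Jensen's
inequality and Lemma~\ref{lem:laplace} give
\[
0\le\log\E e^{f(Y)}-m\le\kappa^{-1}\log\E e^{\kappa(f(Y)-m)}
\le2Ln\log(3n)\le4Ln\log n.
\]
Adding the two bounds proves the theorem.
\end{proof}

\section{The least singular value of $M-zI$}\label{sec:singular}

A polynomial bound for more general deterministic shifts is proved in
\cite[Theorem~3.1]{Ng}; we need only scalar ones. It is known that a
density makes such bounds much easier \cite{B,BC,AC}. We exploit this
through the rank-one resolvent identity, as is customary for random
Schr\"odinger operators \cite{AM}, choosing directions that preserve all
row and column sums.

\begin{theorem}\label{thm:singular}
If $|z|\ge1/n$, then $\P(\sigma_n(M-zI)<n^{-11})\le2n^{-2}$.
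\end{theorem}

\begin{proof}
The determinant of $M-zI$ is a polynomial in $X$ that is nonzero at
$X=J_n$. Hence $G:=(M-zI)^{-1}$ exists almost surely. Let
$q_1,\ldots,q_n$ be the columns of $I-J_n$, and put
$\gamma_{ij}:=q_i^TGq_j$. From $MJ_n=J_nM=0$ we get $GJ_n=J_nG=-J_n/z$,
and so $G=(I-J_n)G(I-J_n)-J_n/z$. Thus
\begin{equation}\label{eq:normG}
\|G\|\le n\max_{i,j}|\gamma_{ij}|+n.
\end{equation}

The doubly stochastic matrices with all entries at least $n^{-5}$ form
the set $\CM_n':=n^{-4}J_n+(1-n^{-4})\CM_n$. By scaling of volume,
\begin{equation}\label{eq:interior}
\P(X\notin\CM_n')=1-(1-n^{-4})^{(n-1)^2}\le n^{-2}.
\end{equation}

Fix $i$ and $j$. The matrix $q_jq_i^T$ has zero row and column sums, and
its entries lie in $[-1,1]$. Partition the affine hull of $\CM_n$ into
the lines $\{x+sq_jq_i^T:s\in\R\}$. Given the line containing $X$, the
parameter $s$ is uniform on an interval. If the line meets $\CM_n'$,
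this interval has length at least $2n^{-5}$.

At any two points of the line where $G$ exists, the resolvent identity
reads
\[
G(s)-G(s')=\sqrt n\,(s'-s)\,G(s)q_jq_i^TG(s').
\]
Multiplying by $q_i^T$ on the left and by $q_j$ on the right gives
\[
\gamma_{ij}(s)-\gamma_{ij}(s')
=\sqrt n\,(s'-s)\,\gamma_{ij}(s)\gamma_{ij}(s').
\]
If $|\gamma_{ij}|\ge n^9$ at both points, then division by the product
shows that $|s-s'|\le2n^{-9}$. So the set of $s$ with
$|\gamma_{ij}(s)|\ge n^9$ has measure at most $2n^{-9}$. Averaging over
the lines,
\[
\P(X\in\CM_n',\ |\gamma_{ij}|\ge n^9)\le\frac{2n^{-9}}{2n^{-5}}=n^{-4}.
\]
Sum over $i,j$ and use \eqref{eq:normG} and \eqref{eq:interior}. With
probability at least $1-2n^{-2}$ we obtain
$\|G\|\le n^{10}+n\le n^{11}$.
\end{proof}

\section{Concentration of the regularized determinant}
\label{sec:determinant}

For a real $n\times n$ matrix $y$, a number $z\in\C$ and $t>0$, put
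\begin{equation}\label{eq:f}
B(y):=\frac{y-nJ_n}{\sqrt n}-zI,\qquad
f(y):=\log\det\bigl(B(y)B(y)^*+t^2I\bigr).
\end{equation}
Then $f(nX)=2nU_{n,t}(z)$. We first evaluate the centering term in
Theorem~\ref{thm:comparison}.

\begin{lemma}\label{lem:mean}
For all $z\in\C$ and $t>0$,
\[
\log\E e^{f(Y)}=2nU(z)+O(nt+\log n).
\]
\end{lemma}

\begin{proof}
Write $B=B(Y)=W-zI$. The entries $w_{ij}$ of $W$ are independent, with
mean zero and variance $1/n$. Expansion in principal minors and the
Cauchy--Binet formula give
\[
\det(BB^*+t^2I)=\sum_{k=0}^nt^{2k}\sum_{|R|=|K|=n-k}|\det B_{R,K}|^2,
\]
where $B_{R,K}$ has row set $R$ and column set $K$, and the empty
determinant is one. Moreover,
\[
\det B_{R,K}=\sum_{S\subset R\cap K}\ \sum_\pi
\pm z^{|S|}\prod_{i\in R\setminus S}w_{i\pi(i)},
\]
where $\pi$ runs over the bijections from $R\setminus S$ to
$K\setminus S$. Different pairs $(S,\pi)$ involve different sets of
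entries of $W$, so the terms of this sum are orthogonal in $L^2$.

A term with $|S|=a$ has second moment $|z|^{2a}n^{-(n-a-k)}$. For given
$a$ and $k$ there are $\binom na\binom{n-a}k^2(n-a-k)!$ choices of
$(S,R,K,\pi)$. Since $\binom na\binom{n-a}k(n-a-k)!=n!/(a!\,k!)$, we
arrive at
\begin{equation}\label{eq:exact}
\E e^{f(Y)}=\frac{n!}{n^n}\sum_{a=0}^n\frac{(n|z|^2)^a}{a!}
\sum_{k=0}^{n-a}\binom{n-a}k\frac{(nt^2)^k}{k!}.
\end{equation}
The inner sum is at least $1$ and at most
$\sum_k(nt)^{2k}/k!^2\le e^{2nt}$. It remains to show that
\[
\Sigma:=\frac{n!}{n^n}\sum_{a=0}^n\frac{u^a}{a!},\qquad u:=n|z|^2,
\]
satisfies $\log\Sigma=2nU(z)+O(\log n)$.

If $|z|\ge1$, the terms are nondecreasing in $a$, so
$|z|^{2n}\le\Sigma\le(n+1)|z|^{2n}$. If $|z|<1$, the sum over $a$ is at
most $e^u$, and by \eqref{eq:stirling} its term with
$a=\lfloor u\rfloor$ is at least $e^{u-2}/n$. As
$\log(n!/n^n)=-n+O(\log n)$, we get $\log\Sigma=u-n+O(\log n)$. In both
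cases this is the required estimate.
\end{proof}

\begin{theorem}\label{thm:regularized}
Let $z\in\C$ and $2n^{-1/2}\le t\le1$. With probability at least
$1-2n^{-n}$,
\[
U_{n,t}(z)=U(z)+O\Bigl(t+\frac{\log n}{t\sqrt n}\Bigr).
\]
\end{theorem}

\begin{proof}
Differentiating \eqref{eq:f} gives
\[
\nabla f=\frac2{\sqrt n}\,\Re\bigl[(BB^*+t^2I)^{-1}B\bigr],
\]
with the real part taken entrywise. The matrix in brackets has singular
values $\sigma_i(B)/(\sigma_i(B)^2+t^2)\le1/(2t)$, and taking real parts
does not increase the operator norm. So Theorem~\ref{thm:comparison}
applies with $L=1/(t\sqrt n)\le1/2$. Combine it with
Lemma~\ref{lem:mean} and divide by $2n$.
\end{proof}

\section{Proof of Theorems \ref{thm:potential} and \ref{thm:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:potential}]
Take $t:=n^{-1/4}$. Apply Theorem~\ref{thm:singular}, and apply
Theorem~\ref{thm:regularized} at $t$ and at $2t$. Outside an event of
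probability at most $2n^{-2}+4n^{-n}\le3n^{-2}$, the numbers
$u_i:=t^2/\sigma_i(M-zI)^2$ are all at most $n^{22}$, and
\begin{equation}\label{eq:twoscales}
|U_{n,t}(z)-U(z)|+|U_{n,2t}(z)-U(z)|=O(n^{-1/4}\log n).
\end{equation}
By definition,
\[
U_{n,t}(z)-U_{n,0}(z)=\frac1{2n}\sum_i\log(1+u_i),\qquad
U_{n,2t}(z)-U_{n,t}(z)=\frac1{2n}\sum_i\log\frac{1+4u_i}{1+u_i}.
\]
We compare these sums term by term. If $u_i\le1$, then
$(1+4u_i)/(1+u_i)\ge1+u_i$. If $u_i>1$, the same ratio is at least
$5/2$, while $\log(1+u_i)\le23\log n$. Therefore
\[
0\le U_{n,t}(z)-U_{n,0}(z)\le
30\log n\,\bigl(U_{n,2t}(z)-U_{n,t}(z)\bigr).
\]
Together with \eqref{eq:twoscales}, this gives
$U_{n,0}(z)-U(z)=O(n^{-1/4}\log^2n)$.
\end{proof}

The passage from potentials to measures is standard (compare
\cite{TV,BC}). Because Theorem~\ref{thm:potential} is quantitative, a
trivial bound on the eigenvalues is enough.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
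Let $D$ be a disk of integer radius centered at the origin. Let $a_n$ be
the area of the set of $z\in D$ at which
$|U_{n,0}(z)-U(z)|>Cn^{-1/4}\log^2n$. The disk $|z|<1/n$ has area
$\pi n^{-2}$, so Theorem~\ref{thm:potential} and Fubini's theorem give
$\E a_n=O_D(n^{-2})$. Hence $\P(a_n>n^{-1/2})=O_D(n^{-3/2})$. By the
Borel--Cantelli lemma, almost surely $a_n\le n^{-1/2}$ for all
large~$n$.

The absolute values in each row of $M$ sum to at most $2\sqrt n$, so
every eigenvalue $\lambda$ has $|\lambda|\le2\sqrt n$. For such
$\lambda$, the function $z\mapsto\log|z-\lambda|$ has norm $O_D(\log n)$
in $L^2(D)$. Since $U_{n,0}$ is an average of these functions and $U$ is
bounded on $D$, we have $\|U_{n,0}-U\|_{L^2(D)}=O_D(\log n)$. By the
Cauchy--Schwarz inequality, almost surely for all large $n$,
\[
\|U_{n,0}-U\|_{L^1(D)}
=O_D\bigl(n^{-1/4}\log^2n+a_n^{1/2}\log n\bigr)
=O_D(n^{-1/4}\log^2n).
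\]

There are countably many disks $D$, so this holds for all of them on a
single event of probability one. Recall that $\Delta\log|z|=2\pi\delta_0$
in the sense of distributions. On that event, every
$\varphi\in C_c^\infty(\C)$ therefore satisfies
\[
\int\varphi\,d\mu_M-\int\varphi\,d\mu_\cir
=\frac1{2\pi}\int_\C\Delta\varphi(z)\,\bigl(U_{n,0}(z)-U(z)\bigr)\,d^2z
=O_\varphi(n^{-1/4}\log^2n)
\]
for all large $n$. Thus $\mu_M\to\mu_\cir$ vaguely. Since $\mu_M$ and
$\mu_\cir$ are probability measures, the convergence is also weak.
\end{proof}

\end{document}
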